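\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz,hyperref}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbJ}{\mathbb{J}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bfF}{\mathbf{F}}
\newcommand{\bfI}{\mathbf{I}}
\newcommand{\bfJ}{\mathbf{J}}
\newcommand{\bfL}{\mathbf{L}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\qP}{\mathbf{P}_{\mathbf{a},\mathbf{b}}}
\newcommand{\qE}{\mathbf{E}_{\mathbf{a},\mathbf{b}}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\tE}{\operatorname{\widetilde{E}}}
\newcommand{\ua}{\underline{\alpha}}
\newcommand{\ub}{\underline{\beta}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
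\numberwithin{equation}{section}

\title{Large deviations for inhomogeneous corner growth\\ by path crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the corner growth model with exponential weights of rates $a_i+b_j$, where the parameters are random. We give a short, self-contained proof of the formulas of Emrah and Janjigian for the quenched and annealed Lyapunov exponents and right tail rate functions, and of their quenched large deviation principle. The proof rests on a two-sided bound for the exponential moments of the last-passage time in a finite rectangle with arbitrary parameters. The lower bound comes from crossing two maximizing paths in independent copies of the weights.
\end{abstract}

\noindent\textbf{Keywords:} corner growth model; last-passage percolation; large deviations; Lyapunov exponents; path crossing

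\noindent\textbf{AMS MSC 2020:} 60K35; 60K37; 60F10.

\section{Introduction}

Place a nonnegative random weight $W(i,j)$ at each site of $\bbN^2$. For sites $x\le y$, the last-passage time from $x$ to $y$ is
\[
G_{x,y}=\max_{\pi}\sum_{p\in\pi}W(p),
\]
where $\pi$ ranges over the paths from $x$ to $y$ with steps $(1,0)$ and $(0,1)$, endpoints included. In the corner growth model, the site $(m,n)$ becomes occupied at time $G(m,n)=G_{(1,1),(m,n)}$. For i.i.d.\ exponential weights, the law of large numbers for $G$ is due to Rost \cite{Rost}, and the right tail rate function to Sepp\"al\"ainen \cite{SepCoupling} and Johansson \cite{Johansson}.

Emrah and Janjigian \cite{EJ} treated the inhomogeneous model in which $W(i,j)$ has rate $a_i+b_j$ for random sequences $(a_i)$ and $(b_j)$. They found variational formulas for the Lyapunov exponents and the right tail rate functions, both for a fixed realization of the parameters (quenched) and after averaging over them (annealed). They also proved a quenched large deviation principle.

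Their proof follows a scheme of Sepp\"al\"ainen \cite{SepIncreasing,SepCoupling}, which is also used in \cite{GS} and in the short treatment of Brownian percolation in \cite{Jan}. One first shows by subadditivity that the exponents and rate functions exist and have suitable convexity properties. Coarse graining a stationary version of the model then gives an implicit equation for the exponents in all directions at once. Finally, one computes the exponents along the axes and inverts the equation. Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS20} later observed that the \emph{upper} bound on exponential moments needs none of these steps, since it follows in finite volume from an identity of Rains \cite{Rains}. They noted, in the setting of moderate deviations, that a matching lower bound from the stationary model alone was missing. In \cite{EJS21} they obtained the law of large numbers for the inhomogeneous model without subadditivity, by means of exit point estimates.

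The contribution of this paper is a finite-volume \emph{lower} bound on exponential moments, Theorem \ref{T:finite}, which replaces the whole scheme above. Here is the idea. The stationary model with parameter $z$ gives an explicit upper bound for every rectangle. It also shows that the bound is nearly attained between the top right corner and some point of the bottom side or of the left side. By the intermediate value theorem, one can choose $z$ so that it is nearly attained for both sides. By symmetry, it is also nearly attained between the bottom left corner and some point of the top or right side. A path of this last kind must cross one of the other two, and exchanging their ends produces a path from corner to corner.

The quenched exponents then follow from Birkhoff's theorem, and the annealed ones from a change of measure. We use no subadditive ergodic theorem, no shape theorem and no inversion, and the extremizers of the variational problems never have to be located. Beyond elementary probability, the only inputs are Birkhoff's theorem and, for the left tail, Gaussian concentration.

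Several ingredients are borrowed, although we include their proofs. Lemma \ref{L:stat} rests on the Burke property \cite{BCS,Emrah}. Its inequalities are essentially those in the proof of \cite[Lemma 3.2]{EJ}, and are a form of the identity of Rains. Exchanging the ends of crossing paths is a classical device \cite{KM}, and in a single environment it is a standard tool in last-passage percolation. We have not found its two-environment version (Lemma \ref{L:cross}) or the lower bound of Theorem \ref{T:finite} in the literature. The tilted parameter laws in Section \ref{S:lyap} are the optimizers in \cite[Theorem 2.13]{EJ}. Lemma \ref{L:tilt} is the usual tilting argument behind the G\"artner--Ellis theorem \cite{DZ}. The use of disjoint diagonals of blocks in Section \ref{S:left} goes back to Kesten \cite{Kesten} and appears in \cite{SepCoupling,EJ}.

Section \ref{S:model} describes the model and states the results. Section \ref{S:finite} proves the finite-volume bounds, and Section \ref{S:lyap} derives the Lyapunov exponents from them. The right tail is treated in Section \ref{S:right}, and the left tail and the large deviation principle in Section \ref{S:left}. We do not revisit the further results of \cite{EJ} on the stationary exponents, the annealed left tail, relative entropy, or the regularity and expansions of the rate functions.

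\medskip
\noindent\textbf{Notation.} We write $\bbN=\{1,2,\dots\}$, $[n]=\{1,\dots,n\}$ and $x_\pm=\max(\pm x,0)$. Sites are ordered coordinatewise. For a lattice rectangle $R$, $G(R)$ is the last-passage time from its bottom left corner to its top right corner. Results of \cite{EJ} are numbered as in the arXiv version.

\section{Model and results}\label{S:model}

\subsection{Model}

Given positive sequences $\bfa=(a_i)_{i\in\bbN}$ and $\bfb=(b_j)_{j\in\bbN}$, let $\qP$ be the law under which the weights are independent and $W(i,j)$ is exponential with rate $a_i+b_j$. Its expectation is $\qE$. The pair $(\bfa,\bfb)$ has law $\mu$, with expectation $\E$, and we assume that each of the two sequences is stationary and ergodic. Let $\alpha$ and $\beta$ be the laws of $a=a_1$ and $b=b_1$, and let $\ua$ and $\ub$ be the infima of their supports. We assume that
\[
\kappa:=\ua+\ub>0 .
\]
The annealed law is $\bbP=\E[\qP(\cdot)]$, with expectation $\bbE$. As in \cite{EJ}, in every annealed statement $\bfa$ and $\bfb$ are independent i.i.d.\ sequences. The further assumptions of \cite{EJ}, namely joint ergodicity and $\E[a+b]<\infty$, will not be needed.

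\subsection{Results}

For $\lambda>0$, which we suppress from the notation, put
\[
u_z(a)=\frac{a+z+\lambda}{a+z},\qquad v_z(b)=\frac{b-z}{b-z-\lambda}.
\]
These are used only when the denominators are nonnegative, and equal $\infty$ when the denominator vanishes. Both are at least $1$ and log-convex in $z$. Also, $u_z$ decreases and $v_z$ increases with $z$. For $s,t>0$, $\lambda\in(0,\kappa]$ and $z\in[-\ua,\ub-\lambda]$, define
\begin{align*}
\bfF(z,\lambda)&=s\E\log u_z(a)+t\E\log v_z(b), & \bfL_{s,t}(\lambda)&=\inf_{z\in[-\ua,\ub-\lambda]}\bfF(z,\lambda),\\
\bbF(z,\lambda)&=s\log\E u_z(a)+t\log\E v_z(b), & \bbL_{s,t}(\lambda)&=\inf_{z\in[-\ua,\ub-\lambda]}\bbF(z,\lambda).
\end{align*}
Set $\bfL_{s,t}(\lambda)=\bbL_{s,t}(\lambda)=\infty$ for $\lambda>\kappa$. Finally, let
\[
g(s,t)=\inf_{z\in[-\ua,\ub]}g_z(s,t),\qquad g_z(s,t)=s\E\Big[\frac1{a+z}\Big]+t\E\Big[\frac1{b-z}\Big],
\]
and abbreviate $G_n=G(\fl{ns},\fl{nt})$. The next three statements are Theorems 2.2, 2.4 and 2.10 of \cite{EJ}, together with the existence of the limits involved.

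\begin{thm}\label{T:lyap}
$\mu$-a.s., for all $s,t,\lambda>0$,
\[
\lim_{n\to\infty}\frac1n\log\qE\big[e^{\lambda G_n}\big]=\bfL_{s,t}(\lambda).
\]
Moreover, $n^{-1}\log\bbE[e^{\lambda G_n}]\to\bbL_{s,t}(\lambda)$ for all $s,t,\lambda>0$.
\end{thm}

\begin{thm}\label{T:right}
$\mu$-a.s., for all $s,t>0$ and $r\in\bbR$,
\[
\lim_{n\to\infty}-\frac1n\log\qP(G_n\ge nr)=\bfJ_{s,t}(r):=\sup_{\substack{\lambda\in(0,\kappa]\\ z\in[-\ua,\ub-\lambda]}}\{\lambda r-\bfF(z,\lambda)\}.
\]
Moreover, for all $s,t>0$ and $r\in\bbR$,
\[
\lim_{n\to\infty}-\frac1n\log\bbP(G_n\ge nr)=\bbJ_{s,t}(r):=\sup_{\substack{\lambda\in(0,\kappa]\\ z\in[-\ua,\ub-\lambda]}}\{\lambda r-\bbF(z,\lambda)\}.
\]
Both functions vanish for $r\le g(s,t)$ and are positive for $r>g(s,t)$.
\end{thm}

\begin{thm}\label{T:ldp}
$\mu$-a.s., for all $s,t>0$, the laws of $G_n/n$ under $\qP$ satisfy the large deviation principle with speed $n$ and the convex, good rate function
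\[
\bfI_{s,t}(r)=\begin{cases}\bfJ_{s,t}(r)& r\ge g(s,t),\\ \infty& r<g(s,t).\end{cases}
\]
\end{thm}

By the Borel--Cantelli lemma, Theorem \ref{T:ldp} implies that $G_n/n\to g(s,t)$ a.s. So $g$ is the shape function, as was first proved in \cite{Emrah}.

All three theorems will be deduced from the following estimate, in which the parameters are deterministic and arbitrary.

\begin{thm}\label{T:finite}
Let $m,n\in\bbN$ and $0<\lambda<\min_{i\le m}a_i+\min_{j\le n}b_j$. Define
\[
\Phi(z)=\prod_{i=1}^m u_z(a_i)\prod_{j=1}^n v_z(b_j)\qquad\text{for } z\in D=\Big(-\min_{i\le m}a_i,\ \min_{j\le n}b_j-\lambda\Big).
\]
Then $\qE[e^{\lambda G(m,n)}]\le\Phi(z)$ for every $z\in D$, and for some $z\in D$,
\begin{equation}\label{E:lower}
\qE\big[e^{\lambda G(m,n)}\big]\ \ge\ \frac{\Phi(z)}{(m+n)^4\,\max_{i\le m}u_z(a_i)\,\max_{j\le n}v_z(b_j)} .
\end{equation}
\end{thm}

\section{Exponential moments in a finite rectangle}\label{S:finite}

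Fix $m,n,\lambda$ and the parameters as in Theorem \ref{T:finite}, and write $E$ for expectation over the weights. Let $R=[m]\times[n]$, with corners $\mathsf{sw}=(1,1)$ and $\mathsf{ne}=(m,n)$. For $z\in D$, abbreviate $u_i=u_z(a_i)$ and $v_j=v_z(b_j)$. For $x\le y$ in $R$, define
\[
Z(x,y)=E\big[e^{\lambda G_{x,y}}\big]<\infty,\qquad
\rho(x,y)=Z(x,y)\Big/\Big(\prod_{i=x_1}^{y_1}u_i\prod_{j=x_2}^{y_2}v_j\Big).
\]
Thus $\rho$ depends on $z$, while $Z$ does not. Theorem \ref{T:finite} is a pair of bounds on $\rho(\mathsf{sw},\mathsf{ne})$.

\begin{lem}\label{L:stat}
For every $z\in D$, we have $\rho(x,y)\le1$ for all $x\le y$ in $R$, and
\begin{align}
\sum_{k=1}^m u_k\,\rho\big((k,1),\mathsf{ne}\big)+\sum_{l=1}^n v_l\,\rho\big((1,l),\mathsf{ne}\big)&\ge1,\label{E:in}\\
\sum_{k=1}^m u_k\,\rho\big(\mathsf{sw},(k,n)\big)+\sum_{l=1}^n v_l\,\rho\big(\mathsf{sw},(m,l)\big)&\ge1.\label{E:out}
\end{align}
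\end{lem}

\begin{proof}
Adjoin $W(0,0)=0$ and independent exponential weights $W(i,0)$ of rate $a_i+z$ and $W(0,j)$ of rate $b_j-z$. Note that $E[e^{-\lambda W(i,0)}]=1/u_i$ and $E[e^{\lambda W(0,j)}]=v_j$. Let $\widehat G(i,j)=G_{(0,0),(i,j)}$. The increments $X(i,j)=\widehat G(i,j)-\widehat G(i-1,j)$ and $Y(i,j)=\widehat G(i,j)-\widehat G(i,j-1)$ satisfy
\[
X(i,j)=W(i,j)+\Delta_+,\qquad Y(i,j)=W(i,j)+\Delta_-,\qquad\text{where }\Delta=X(i,j-1)-Y(i-1,j).
\]
Suppose that $X(i,j-1)$ and $Y(i-1,j)$ are independent exponentials of rates $a_i+z$ and $b_j-z$, independent of $W(i,j)$. They equal $M+\Delta_+$ and $M+\Delta_-$, where $M$ is their minimum. By the memoryless property, $M$ is independent of $\Delta$ and has the law of $W(i,j)$. So the pair $(X(i,j),Y(i,j))$ has the same law as $(X(i,j-1),Y(i-1,j))$.

Start from the $m+n$ increments on the axes and visit the sites of $R$ column by column, from bottom to top, each time replacing the old pair by the new one. By induction, the current increments keep their joint law and stay independent of the unvisited weights. At the end, $Y(m,1),\dots,Y(m,n)$ are independent exponentials of rates $b_j-z$. Hence $T=\widehat G(m,n)-\widehat G(m,0)$ satisfies
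\[
E\big[e^{\lambda T}\big]=\prod_{j=1}^n v_j .
\]

Sorting paths by the site at which they enter $R$ shows that $T$ is the largest of the variables
\[
T_k=G_{(k,1),\mathsf{ne}}-\sum_{i=k+1}^mW(i,0),\qquad
T'_l=G_{(1,l),\mathsf{ne}}+\sum_{j=1}^lW(0,j)-\sum_{i=1}^mW(i,0),
\]
for $k\in[m]$ and $l\in[n]$. Each of these is a sum of independent terms, so
\[
E\big[e^{\lambda T_k}\big]=u_k\,\rho\big((k,1),\mathsf{ne}\big)\prod_{j=1}^nv_j,\qquad
E\big[e^{\lambda T'_l}\big]=v_l\,\rho\big((1,l),\mathsf{ne}\big)\prod_{j=1}^nv_j .
\]
Now take expectations in $e^{\lambda T_1}\le e^{\lambda T}\le\sum_ke^{\lambda T_k}+\sum_le^{\lambda T'_l}$. The second inequality gives \eqref{E:in}. The first gives $\rho(\mathsf{sw},\mathsf{ne})\le1/u_1\le1$, and the same argument applies to every subrectangle. Inequality \eqref{E:out} is \eqref{E:in} for the rectangle rotated by $180^\circ$.
\end{proof}

\begin{lem}\label{L:cross}
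Let $x\le y$ and $x'\le y'$ be sites of $R$ such that every path from $x$ to $y$ meets every path from $x'$ to $y'$. Then
\[
\rho(x,y)\,\rho(x',y')\le mn\,\rho(x,y')\,\rho(x',y).
\]
\end{lem}

\begin{proof}
Let $W'$ be an independent copy of $W$, with last-passage times $G'$. Write $H_{p,y}=G_{p,y}-W(p)$ and $Z^\circ(p,y)=E[e^{\lambda H_{p,y}}]$, and define $H'$ likewise from $W'$. A maximizing path for $G_{x,y}$ and a maximizing path for $G'_{x',y'}$ share a site $p$. Therefore
\[
e^{\lambda G_{x,y}}\,e^{\lambda G'_{x',y'}}\le\sum_p e^{\lambda G_{x,p}}\,e^{\lambda H_{p,y}}\,e^{\lambda G'_{x',p}}\,e^{\lambda H'_{p,y'}},
\]
where the sum is over the sites $p$ with $x,x'\le p\le y,y'$. The four factors in each term are independent. Take expectations and pair the factors the other way:
\[
Z(x,y)Z(x',y')\le\sum_p\big[Z(x,p)Z^\circ(p,y')\big]\big[Z(x',p)Z^\circ(p,y)\big]\le mn\,Z(x,y')Z(x',y).
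\]
The last step holds because $G_{x,p}$ and $H_{p,y'}$ are independent with sum at most $G_{x,y'}$, and similarly for the other pair. It remains to divide by the normalizing products. The product of these for $(x,y)$ and $(x',y')$ is unchanged when $y$ and $y'$ are exchanged.
\end{proof}

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.8]
\draw[gray] (0,0) rectangle (6,4);
\draw[blue,very thick] (0,0)--(1,0)--(1,1)--(2,1)--(2,3)--(3.5,3)--(3.5,4);
\draw[red,very thick,dashed] (0,1.5)--(1.25,1.5)--(1.25,2)--(4.5,2)--(4.5,3.25)--(6,3.25)--(6,4);
\fill (0,0) circle (2.5pt) node[below left]{$\mathsf{sw}$};
\fill (6,4) circle (2.5pt) node[above right]{$\mathsf{ne}$};
\fill (3.5,4) circle (2.5pt) node[above]{$y$};
\fill (0,1.5) circle (2.5pt) node[left]{$x'$};
\fill (2,2) circle (2.5pt) node[below right]{$p$};
\end{tikzpicture}
\caption{\small Exchanging the ends of the two paths at $p$ gives a path from $\mathsf{sw}$ to $\mathsf{ne}$ and a path from $x'$ to $y$.}
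\label{F:cross}
\end{figure}

\begin{proof}[Proof of Theorem \ref{T:finite}]
The upper bound is the inequality $\rho(\mathsf{sw},\mathsf{ne})\le1$.

Denote the two sums in \eqref{E:in} by $A(z)$ and $B(z)$. They are continuous on $D$, and $A+B\ge1$. The $l$th term of $B$ is at most $Z((1,l),\mathsf{ne})/\prod_iu_i$, so $B\to0$ at the left endpoint of $D$. Similarly, $A\to0$ at the right endpoint. Hence there is a $z\in D$ with $A(z)=B(z)\ge1/2$. Fix this $z$, and let $\bar u=\max_iu_i$ and $\bar v=\max_jv_j$. There are then $k$ and $l$ with
\begin{equation}\label{E:both}
\rho\big((k,1),\mathsf{ne}\big)\ge\frac1{2m\bar u}\qquad\text{and}\qquad\rho\big((1,l),\mathsf{ne}\big)\ge\frac1{2n\bar v}.
\end{equation}
By \eqref{E:out}, at least one of the following holds.
\begin{enumerate}[(i)]
\item Some $y$ on the top side has $\rho(\mathsf{sw},y)\ge1/((m+n)\bar u)$. In this case let $x'=(1,l)$.
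\item Some $y$ on the right side has $\rho(\mathsf{sw},y)\ge1/((m+n)\bar v)$. In this case let $x'=(k,1)$.
\end{enumerate}
In both cases, a path from $\mathsf{sw}$ to $y$ must meet a path from $x'$ to $\mathsf{ne}$, because one of them crosses $R$ from bottom to top and the other from left to right (Figure \ref{F:cross}). By \eqref{E:both}, Lemma \ref{L:cross} and $\rho(x',y)\le1$,
\[
\frac1{2(m+n)^2\,\bar u\,\bar v}\le\rho(\mathsf{sw},y)\,\rho(x',\mathsf{ne})\le mn\,\rho(\mathsf{sw},\mathsf{ne})\,\rho(x',y)\le mn\,\rho(\mathsf{sw},\mathsf{ne}).
\]
Since $2mn\le(m+n)^2$, this proves \eqref{E:lower}.
\end{proof}

\section{The Lyapunov exponents}\label{S:lyap}

We first record some elementary properties of the formulas. Throughout, $(F,L,J)$ stands for either $(\bfF,\bfL_{s,t},\bfJ_{s,t})$ or $(\bbF,\bbL_{s,t},\bbJ_{s,t})$, and $g=g(s,t)$. Note that $J(r)=\sup_{0<\lambda\le\kappa}\{\lambda r-L(\lambda)\}$.

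\begin{lem}\label{L:elem}
\begin{enumerate}[(a)]
\item For $\lambda<\kappa$, the infimum defining $L(\lambda)$ is finite, is attained, and equals the infimum over the open interval $(-\ua,\ub-\lambda)$.
\item $L(\kappa)\le\liminf_{\lambda\uparrow\kappa}L(\lambda)$.
\item $L(\lambda)\ge\lambda g$ for all $\lambda>0$, and $L(\lambda)/\lambda\to g$ as $\lambda\downarrow0$.
\item $J$ is finite and convex, vanishes on $(-\infty,g]$, and is strictly increasing on $[g,\infty)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The function $F(\cdot,\lambda)$ is finite on the open interval. By monotone and bounded convergence, it is continuous from the closed interval to $[0,\infty]$.

(b) As $\lambda\uparrow\kappa$, the minimizers tend to $-\ua$. Apply Fatou's lemma.

(c) By Jensen's inequality and $\log x\le x-1$,
\[
\lambda g\le\int_z^{z+\lambda}g_w(s,t)\,dw=\bfF(z,\lambda)\le\bbF(z,\lambda)\le\lambda\Big(s\E\Big[\frac1{a+z}\Big]+t\E\Big[\frac1{b-z-\lambda}\Big]\Big).
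\]
For fixed $z\in(-\ua,\ub)$, the last bracket tends to $g_z(s,t)$ as $\lambda\downarrow0$. As in (a), the infimum of these limits is $g$.

(d) $J$ is a supremum of affine functions and is at most $\kappa r_+$. By (c), it vanishes for $r\le g$ and is positive for $r>g$. Convexity then gives strict monotonicity.
\end{proof}

We now fix one event of full measure on which all the quenched statements will hold. Let $\Omega_0$ be the set of $(\bfa,\bfb)$ such that $a_i\ge\ua$ and $b_j\ge\ub$ for all $i,j$, and
\begin{equation}\label{E:birk}
\frac1n\sum_{i=1}^nf(a_i)\to\E f(a),\qquad\frac1n\sum_{j=1}^nf(b_j)\to\E f(b)
\end{equation}
for every bounded continuous $f$. If $\bfL_{1,1}(\kappa)<\infty$, we also require the first limit for $f(a)=\log\frac{a+\ub}{a-\ua}$ and the second for $f(b)=\log\frac{b+\ua}{b-\ub}$. By Birkhoff's theorem, $\mu(\Omega_0)=1$.

Say that a sequence of lattice rectangles $R_n$ \emph{has shape $(s,t)$} if $R_n\subset[1,Cn]^2$ for some constant $C$, and $R_n$ has $ns+o(n)$ columns and $nt+o(n)$ rows. Subtracting partial sums shows that, on $\Omega_0$, the limits \eqref{E:birk} also hold for averages over the columns and rows of $R_n$. In particular, the smallest column and row parameters of $R_n$ tend to $\ua$ and $\ub$. The next proposition contains Theorem \ref{T:lyap}.

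\begin{prop}\label{P:lyap}
Let $s,t,\lambda>0$, let $R_n$ have shape $(s,t)$, and put $Z_n=\qE[e^{\lambda G(R_n)}]$. Then
\begin{enumerate}[(a)]
\item $n^{-1}\log Z_n\to\bfL_{s,t}(\lambda)$ for every $(\bfa,\bfb)\in\Omega_0$;
\item $n^{-1}\log\E Z_n\to\bbL_{s,t}(\lambda)$.
\end{enumerate}
\end{prop}

\begin{proof}
If $\lambda>\kappa$, then for large $n$ some weight in $R_n$ has rate less than $\lambda$, and $Z_n=\infty$. Likewise $\E Z_n=\infty$. So let $\lambda\le\kappa$, and let $\Phi_n(z)$ be the product in Theorem \ref{T:finite} for $R_n$.

\emph{Upper bounds.} If $\lambda<\kappa$, take any $z\in(-\ua,\ub-\lambda)$. If $\lambda=\kappa$, take $z=-\ua$. In the latter case we may assume that $F(z,\kappa)<\infty$, so that $a_i>\ua$ and $b_j>\ub$ for all $i,j$. In both cases Theorem \ref{T:finite} gives $Z_n\le\Phi_n(z)$. Now $n^{-1}\log\Phi_n(z)\to\bfF(z,\lambda)$ on $\Omega_0$, and $n^{-1}\log\E\Phi_n(z)\to\bbF(z,\lambda)$ by independence. Take the infimum over $z$, using Lemma \ref{L:elem}(a).

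Since $Z_n$ increases with $\lambda$, Lemma \ref{L:elem}(b) shows that it suffices to prove the lower bounds for $\lambda<\kappa$.

\emph{Quenched lower bound.} Let $z_n$ be the point given by \eqref{E:lower} for $R_n$. Pass to a subsequence along which $n^{-1}\log Z_n$ tends to its lower limit and $z_n\to z\in[-\ua,\ub-\lambda]$. Up to a polynomial factor, the right side of \eqref{E:lower} is $\Phi_n(z_n)$ with one factor of each kind left out. Fix $\delta>0$. For large $n$, the remaining factors satisfy $u_{z_n}(a_i)\ge u_{z+\delta}(a_i)$ and $v_{z_n}(b_j)\ge v_{z-\delta}(b_j)$. The functions $u_{z+\delta}$ and $v_{z-\delta}$ are bounded by $1+\lambda/\delta$ on $[\ua,\infty)$ and $[\ub,\infty)$, so the two omitted factors do not affect the limit. By \eqref{E:birk},
\[
\liminf_{n\to\infty}\frac1n\log Z_n\ge s\E\log u_{z+\delta}(a)+t\E\log v_{z-\delta}(b).
\]
As $\delta\downarrow0$, the right side increases to $\bfF(z,\lambda)\ge\bfL_{s,t}(\lambda)$. This proves (a).

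\emph{Annealed lower bound.} Let $\zeta$ minimize $\bbF(\cdot,\lambda)$. Let $\tE$ be the expectation under which $\bfa$ and $\bfb$ are independent i.i.d.\ sequences with marginals
\[
\frac{u_\zeta(a)\,\alpha(da)}{\E u_\zeta(a)}\qquad\text{and}\qquad\frac{v_\zeta(b)\,\beta(db)}{\E v_\zeta(b)}.
\]
These have the same supports as $\alpha$ and $\beta$. Let $\widetilde\bfF$ be the function $\bfF$ for the new marginals. We claim that $\zeta$ also minimizes $\widetilde\bfF(\cdot,\lambda)$.

Fix $z\in(-\ua,\ub-\lambda)$, and consider the bounded variables $U=u_z(a)/u_\zeta(a)$ and $V=v_z(b)/v_\zeta(b)$. For $\theta\in(0,1)$, minimality of $\zeta$ and log-convexity give
\begin{align*}
0\le\bbF\big(\zeta+\theta(z-\zeta),\lambda\big)-\bbF(\zeta,\lambda)
&\le s\log\tE U^\theta+t\log\tE V^\theta\\
&\le s\tE[U^\theta-1]+t\tE[V^\theta-1].
\end{align*}
Divide by $\theta$ and let $\theta\downarrow0$. By monotone convergence, $0\le s\tE\log U+t\tE\log V$. That is, $\widetilde\bfF(\zeta,\lambda)\le\widetilde\bfF(z,\lambda)<\infty$. With Lemma \ref{L:elem}(a), this proves the claim.

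Under the new law, part (a) and the claim give $n^{-1}\log Z_n\to\widetilde\bfF(\zeta,\lambda)$ a.s. By the law of large numbers, $n^{-1}\log\Phi_n(\zeta)$ has the same limit. Hence $\tE[Z_n/\Phi_n(\zeta)]\ge e^{-o(n)}$, and
\[
\E Z_n=\E[\Phi_n(\zeta)]\,\tE\big[Z_n/\Phi_n(\zeta)\big]\ge e^{n\bbF(\zeta,\lambda)-o(n)}=e^{n\bbL_{s,t}(\lambda)-o(n)}.\qedhere
\]
\end{proof}

\section{Right tail estimates}\label{S:right}

The quenched and annealed cases are now handled together. Let $P$ be either $\qP$, with $(\bfa,\bfb)\in\Omega_0$, or $\bbP$. Let $E$ be its expectation and $(F,L,J)$ the corresponding functions.

\begin{lem}\label{L:tilt}
$L$ is convex and continuously differentiable on $(0,\kappa)$. If $R_n$ has shape $(s,t)$, $\lambda\in(0,\kappa)$ and $r<L'(\lambda)$, then
\begin{equation}\label{E:tilt}
\liminf_{n\to\infty}\frac1n\log P\big(G(R_n)\ge nr\big)\ge L(\lambda)-\lambda L'(\lambda).
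\end{equation}
In particular, $P(G(R_n)\ge nr)=e^{-o(n)}$ for $r<g$.
\end{lem}

\begin{proof}
By Proposition \ref{P:lyap}, $L$ is a limit of convex functions. Fix $\lambda_0\in(0,\kappa)$ and a minimizer $\zeta$ of $F(\cdot,\lambda_0)$. The substitution $z\mapsto-z-\lambda$ exchanges the roles of $(a,s)$ and $(b,t)$, so we may assume that $\zeta<\ub-\lambda_0$. Then $F(\zeta,\cdot)$ is defined near $\lambda_0$, and it is differentiable there. Indeed, $b-\zeta-\lambda$ stays bounded away from zero, and the term involving $a$ either equals $s\log(1+\lambda\E[(a+\zeta)^{-1}])$ or has derivative $s\E[(a+\zeta+\lambda)^{-1}]\le s/\lambda$. So the convex function $L$ is touched from above at $\lambda_0$ by a differentiable function, and is therefore differentiable at $\lambda_0$. The derivative of a differentiable convex function is continuous.

Let $Q_n$ be the probability measure with density proportional to $e^{\lambda G(R_n)}$ with respect to $P$. For $\theta$ near $0$,
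\[
\frac1n\log\int e^{\theta G(R_n)}\,dQ_n\to L(\lambda+\theta)-L(\lambda)=\theta L'(\lambda)+o(\theta).
\]
Fix $0<\epsilon<L'(\lambda)-r$. By the exponential Markov inequality, the event $A_n=\{|G(R_n)/n-L'(\lambda)|<\epsilon\}$ has $Q_n(A_n)\to1$. Also,
\[
P\big(G(R_n)\ge nr\big)\ge P(A_n)\ge e^{-n\lambda(L'(\lambda)+\epsilon)}\,E\big[e^{\lambda G(R_n)}\big]\,Q_n(A_n).
\]
This gives \eqref{E:tilt}. Finally, convexity and Lemma \ref{L:elem}(c) show that $L'\ge g$, and that the right side of \eqref{E:tilt} tends to $0$ as $\lambda\downarrow0$.
\end{proof}

If $L'$ is bounded, tilting does not reach large values of $r$. We then put the excess on a single weight.

\begin{proof}[Proof of Theorem \ref{T:right}]
The last assertion is in Lemma \ref{L:elem}(d). The exponential Markov inequality and Theorem \ref{T:lyap} give $\limsup n^{-1}\log P(G_n\ge nr)\le-J(r)$.

For the lower bound, fix $\lambda\in(0,\kappa)$ and $\epsilon>0$. There are a site $(i,j)$ and a constant $c>0$ such that
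\[
P(W(i,j)\ge x)\ge ce^{-(\kappa+\epsilon)x}\qquad\text{for all }x\ge0.
\]
In the quenched case, take a site with $a_i+b_j\le\kappa+\epsilon$. In the annealed case, take any site and $c=\mu(a+b\le\kappa+\epsilon)$. The rectangles $R_n=(i,\fl{ns}]\times(j,\fl{nt}]$ have shape $(s,t)$, and $G_n\ge W(i,j)+G(R_n)$ for large $n$. The two summands are independent under $P$, since $R_n$ avoids column $i$ and row $j$. So
\[
P(G_n\ge nr)\ge P\big(G(R_n)\ge n(L'(\lambda)-\epsilon)\big)\,P\big(W(i,j)\ge n(r-L'(\lambda))_++n\epsilon\big).
\]
Applying \eqref{E:tilt} and letting $\epsilon\downarrow0$ gives
\begin{equation}\label{E:jump}
\liminf_{n\to\infty}\frac1n\log P(G_n\ge nr)\ge L(\lambda)-\lambda L'(\lambda)-\kappa\,(r-L'(\lambda))_+ .
\end{equation}
Since $L'$ is continuous, one of three cases occurs.
\begin{enumerate}[(i)]
\item $r=L'(\lambda)$ for some $\lambda$. The right side of \eqref{E:jump} is then $L(\lambda)-\lambda r\ge-J(r)$.
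\item $r<L'(\lambda)$ for all $\lambda$. As $\lambda\downarrow0$, the right side tends to $0\ge-J(r)$.
\item $r>L'(\lambda)$ for all $\lambda$. The right side equals $L(\lambda)-\lambda r-(\kappa-\lambda)(r-L'(\lambda))$, which is at least $-J(r)-(\kappa-\lambda)r$. Let $\lambda\uparrow\kappa$.\qedhere
\end{enumerate}
\end{proof}

\section{Left tail estimate and large deviation principle}\label{S:left}

We use Gaussian concentration \cite[Theorem 5.6]{BLM}: if $\xi$ is a standard Gaussian vector and $f$ is $c$-Lipschitz for the Euclidean norm, then for $x>0$ each of the events $\{f(\xi)\ge Ef(\xi)+x\}$ and $\{f(\xi)\le Ef(\xi)-x\}$ has probability at most $e^{-x^2/(2c^2)}$.

\begin{lem}\label{L:left}
For $(\bfa,\bfb)\in\Omega_0$, $s,t>0$ and $r<g(s,t)$, we have $n^{-1}\log\qP(G_n\le nr)\to-\infty$.
\end{lem}

\begin{proof}
Since $g>0$, we may assume that $r>0$. Fix $r'\in(r,g)$ and $K\in\bbN$, and choose an integer $N>K$ with $r'/(N-K)<g/N$. Cut $[\fl{ns}]\times[\fl{nt}]$ into the blocks
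\[
B_{p,q}=\big(\fl{(p-1)ns/N},\fl{pns/N}\big]\times\big(\fl{(q-1)nt/N},\fl{qnt/N}\big],\qquad p,q\in[N].
\]
Each has shape $(s/N,t/N)$, and $g(s/N,t/N)=g/N$. The diagonal sums
\[
S_d=\sum_{q=1}^{N-K}G(B_{q+d,q}),\qquad d\in[K],
\]
are independent under $\qP$, and each is at most $G_n$. By independence of the blocks and the last assertion of Lemma \ref{L:tilt},
\begin{equation}\label{E:cheap}
\qP(S_d\ge nr')\ge\prod_{q=1}^{N-K}\qP\Big(G(B_{q+d,q})\ge\frac{nr'}{N-K}\Big)=e^{-o(n)}.
\end{equation}

Realize the weights as $W(i,j)=|\xi_{i,j}|^2/(2(a_i+b_j))$, where the $\xi_{i,j}$ are independent standard Gaussian vectors in $\bbR^2$. Then $\sqrt{S_d}$ is a maximum of seminorms of $\xi$, each at most $|\xi|/\sqrt{2\kappa}$. It is thus $(2\kappa)^{-1/2}$-Lipschitz. Concentration above the mean and \eqref{E:cheap} force $\qE\sqrt{S_d}\ge\sqrt{nr'}-o(\sqrt n)$. Concentration below the mean then gives
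\[
\qP(G_n\le nr)\le\prod_{d=1}^K\qP(S_d\le nr)\le\exp\Big\{-K\kappa\big(\sqrt{r'}-\sqrt r\big)^2n+o(n)\Big\}.
\]
Since $K$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:ldp}]
Let $(\bfa,\bfb)\in\Omega_0$. By Lemma \ref{L:elem}(d), $\bfI_{s,t}$ is convex and has compact sublevel sets.

For a closed set containing $g$, the upper bound is trivial. Any other closed set lies in $(-\infty,r_1]\cup[r_2,\infty)$, where $r_1<g$ and $r_2$ is its smallest point above $g$ (omit the second interval if there is no such point). The upper bound then follows from Lemma \ref{L:left} and Theorem \ref{T:right}.

For $r\ge g$ and $\epsilon>0$, we have $\bfJ_{s,t}(r+\epsilon)>\bfJ_{s,t}(r)$. So Theorem \ref{T:right} gives
\[
\qP\big(r\le G_n/n<r+\epsilon\big)=\qP(G_n\ge nr)-\qP\big(G_n\ge n(r+\epsilon)\big)=e^{-n\bfJ_{s,t}(r)+o(n)}.
\]
This proves the lower bound for open sets.
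\end{proof}

\begin{thebibliography}{99}

\bibitem{BCS}
M.~Bal\'azs, E.~Cator, and T.~Sepp\"al\"ainen.
Cube root fluctuations for the corner growth model associated to the exclusion process.
\emph{Electron. J. Probab.}, 11:1094--1132, 2006.

\bibitem{BLM}
S.~Boucheron, G.~Lugosi, and P.~Massart.
\emph{Concentration Inequalities: A Nonasymptotic Theory of Independence}.
Oxford University Press, 2013.

\bibitem{DZ}
A.~Dembo and O.~Zeitouni.
\emph{Large Deviations Techniques and Applications}.
Springer, second edition, 1998.

\bibitem{Emrah}
E.~Emrah.
Limit shapes for inhomogeneous corner growth models with exponential and geometric weights.
\emph{Electron. Commun. Probab.}, 21(42):1--16, 2016.

\bibitem{EJ}
E.~Emrah and C.~Janjigian.
Large deviations for some corner growth models with inhomogeneity.
\emph{Markov Process. Related Fields}, 23:267--312, 2017. arXiv:1509.02234.

\bibitem{EJS20}
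E.~Emrah, C.~Janjigian, and T.~Sepp\"al\"ainen.
Right-tail moderate deviations in the exponential last-passage percolation.
2020, arXiv:2004.04285.

\bibitem{EJS21}
E.~Emrah, C.~Janjigian, and T.~Sepp\"al\"ainen.
Flats, spikes and crevices: the evolving shape of the inhomogeneous corner growth model.
\emph{Electron. J. Probab.}, 26, 2021. arXiv:1908.09319.

\bibitem{GS}
N.~Georgiou and T.~Sepp\"al\"ainen.
Large deviation rate functions for the partition function in a log-gamma distributed random potential.
\emph{Ann. Probab.}, 41(6):4248--4286, 2013.

\bibitem{Jan}
C.~Janjigian.
Upper tail large deviations in Brownian directed percolation.
\emph{Electron. Commun. Probab.}, 24(45):1--10, 2019.

\bibitem{Johansson}
K.~Johansson.
Shape fluctuations and random matrices.
\emph{Comm. Math. Phys.}, 209:437--476, 2000.

\bibitem{KM}
S.~Karlin and J.~McGregor.
Coincidence probabilities.
\emph{Pacific J. Math.}, 9:1141--1164, 1959.

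\bibitem{Kesten}
H.~Kesten.
Aspects of first passage percolation.
In \emph{\'Ecole d'\'et\'e de probabilit\'es de Saint-Flour XIV}, Lecture Notes in Math.\ 1180, pages 125--264. Springer, 1986.

\bibitem{Rains}
E.~M. Rains.
A mean identity for longest increasing subsequence problems.
2000, arXiv:math/0004082.

\bibitem{Rost}
H.~Rost.
Nonequilibrium behaviour of a many particle process: density profile and local equilibria.
\emph{Z. Wahrsch. Verw. Gebiete}, 58:41--53, 1981.

\bibitem{SepCoupling}
T.~Sepp\"al\"ainen.
Coupling the totally asymmetric simple exclusion process with a moving interface.
\emph{Markov Process. Related Fields}, 4(4):593--628, 1998.

\bibitem{SepIncreasing}
T.~Sepp\"al\"ainen.
Large deviations for increasing sequences on the plane.
\emph{Probab. Theory Related Fields}, 112(2):221--244, 1998.

\end{thebibliography}

\end{document}
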